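\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}

\begin{document}
\title{\bf Stochastic flows for SDEs with critical growing drifts in Lebesgue--H\"older and Lorentz--H\"older spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\hrulefill}
\vskip1mm\noindent{\bf Abstract} We consider stochastic differential equations (SDEs) with additive Brownian noise and a linearly growing drift whose spatial H\"older exponent has the critical value $2/p-1$, $p\in(1,2]$. If the H\"older seminorm belongs to $L^p$ in time, we prove path-by-path uniqueness and construct a stochastic flow of homeomorphisms. No Dini condition is needed, and for $p=2$ the drift may be discontinuous. The result extends to all Lorentz spaces $L^{p,r}$ with $r<\infty$ and to small elements of $L^{p,\infty}$. For large elements of $L^{p,\infty}$ it fails in every dimension. In the $L^p$ case we also find the optimal modulus of continuity of the flow in $L^q(\Omega)$, and the exact Dini condition under which this modulus is Lipschitz. The proof combines a time-dependent splitting of the drift with an energy estimate in a moving Gaussian weight.
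\vskip0mm\noindent{\hrulefill}

\section{Introduction}\label{sec1}
Brownian noise can restore uniqueness for a differential equation whose vector field is far from Lipschitz. Scaling predicts how rough the vector field may be. At the predicted threshold the drift no longer becomes small on small scales, and the usual perturbation arguments lose a logarithm.

\smallskip
We consider the equation
\begin{equation}\label{sde}
dX_{s,t}(x)=b(t,X_{s,t}(x))dt+dW_t,\quad t\in(s,T],\qquad X_{s,s}(x)=x\in\R^n,
\end{equation}
where $W$ is a standard Wiener process in $\R^n$ on a complete probability space. Strong well-posedness is due to Zvonkin \cite{Zvo} and Veretennikov \cite{Ver} for bounded Borel drifts, and to Krylov and R\"ockner \cite{KR} for $b\in L^p_tL^q_x$ with $2/p+n/q<1$. For bounded drifts, Davie \cite{Dav} proved the stronger property of \emph{path-by-path uniqueness}: for almost every Brownian path the integral equation has only one continuous solution. Anzeletti, L\^e and Ling \cite{ALL} extended this to the Krylov--R\"ockner class.

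\smallskip
On the critical line $2/p+n/q=1$, Beck, Flandoli, Gubinelli and Maurelli \cite{BFGM} constructed Sobolev Lagrangian flows, and R\"ockner and Zhao \cite{RZ} constructed strong solutions. The endpoint $L^2_tL^\infty_x$ is covered by Krylov's conditional uniqueness theorem \cite{Kry}. Recently Luo and Zhao \cite{LZ} obtained a flow of homeomorphisms for a class of form-bounded coefficients containing this endpoint, with pathwise uniqueness among solutions that obey a Krylov estimate.

\smallskip
A second critical line joins $L^2_tL^\infty_x$ to the classical space $L^1_t\mathrm{Lip}_x$. It consists of the spaces
\begin{equation}\label{crit}
L^p([0,T];{\mathcal C}^\alpha(\R^n;\R^n)),\qquad p\in(1,2],\qquad \alpha=\tfrac2p-1 .
\end{equation}
For larger $\alpha$ the equation is strongly well posed \cite{GG,WHY1}, and for smaller positive $\alpha$ even uniqueness in law can fail \cite[Section~1.3]{GG}. The line cannot be continued to $p>2$: Hess-Childs and Rowan \cite{HR} showed that pathwise uniqueness can fail in the plane at every negative H\"older exponent.

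\smallskip
For $1<p<2$, the well-posedness results that we know on the line \eqref{crit} require a logarithmic gain in time or in space. Wei, Hu and Yuan \cite{WHY2} replace $L^p$ by the smaller Lorentz space $L^{p,1}$. Wei, Wang, Lv and Duan \cite[Theorem~1.2]{WWLD}, whose work is our starting point, keep $L^p$ with $p\in(1,2]$. They assume the spatial modulus $r^\alpha\rho(r)$, where $\rho$ is slowly varying and $\rho^{2p/(5p-2)}$ is a Dini function; see also \cite{WHLY} for $p=2$. They obtain a flow of homeomorphisms satisfying, locally in space,
\begin{equation}\label{lip}
\E|X_{s,t}(x)-X_{s',t'}(x')|^q\le C\bigl(|x-x'|^q+|s-s'|^{(1-\frac1p)q}+|t-t'|^{(1-\frac1p)q}\bigr),
\end{equation}
and they record the case \eqref{crit} itself as open.

\smallskip
We settle that case. We also determine where on the Lorentz scale the flow ceases to exist, and for which $\rho$ the estimate \eqref{lip} is true.

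\subsection{Main results}
Throughout, $p\in(1,2]$, $p'=p/(p-1)$ and $\alpha=2/p-1$. The drift $b:[0,T]\times\R^n\to\R^n$ is a Borel function such that
\begin{equation}\label{H}
b(\cdot,0)\in L^1([0,T]),\qquad |b(t,x)-b(t,y)|\le f(t)|x-y|^\alpha\quad\text{for }0<|x-y|\le1,
\end{equation}
for a Borel function $f:[0,T]\to[0,\infty)$. Such a drift may grow linearly. For $p=2$, condition \eqref{H} only bounds the oscillation of $b(t,\cdot)$ at unit scale. We measure $f$ by
\[
\kappa(f)=\limsup_{\ell\to\infty}\ \ell^p\,\bigl|\{t\in[0,T]:f(t)>\ell\}\bigr| .
\]
Thus $\kappa(f)<\infty$ exactly when $f\in L^{p,\infty}$, and $\kappa(f)\le\|f\|_{L^{p,\infty}}^p$. Moreover $\kappa(f)=0$ if $f\in L^{p,r}$ for some $r<\infty$, in particular if $f\in L^p$.

\smallskip
For a fixed Brownian path, a \emph{solution on $[s,t]$} is a continuous function $Y$ with
\begin{equation}\label{ode}
Y_r=Y_s+\int_s^rb(u,Y_u)du+W_r-W_s,\qquad r\in[s,t].
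\end{equation}
We write $\mathcal F_{s,t}$ for the completed $\sigma$-field generated by the increments of $W$ on $[s,t]$.

\begin{definition}[\cite{Kun}]\label{def-flow}
A random field $X_{s,t}(x)$, $0\le s\le t\le T$, $x\in\R^n$, is called a stochastic flow of homeomorphisms for \eqref{sde} if it has the following properties.
\begin{enumerate}
\item[(i)] For fixed $(s,x)$, the process $X_{s,\cdot}(x)$ solves \eqref{sde}, and $X_{s,t}(x)$ is $\mathcal F_{s,t}$-measurable.
\item[(ii)] Almost surely, all maps $X_{s,t}$ are bijections of $\R^n$, and $X_{s,t}(x)$ and $X^{-1}_{s,t}(x)$ are jointly continuous in $(s,t,x)$.
\item[(iii)] Almost surely, $X_{s,s}$ is the identity and $X_{r,t}\circ X_{s,r}=X_{s,t}$ whenever $s\le r\le t$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
For every $\gamma\in(0,1)$ there is $\kappa_0=\kappa_0(n,p,\gamma)>0$ such that the following holds whenever $b$ satisfies \eqref{H} with $\kappa(f)\le\kappa_0$.
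\begin{enumerate}
\item[(i)] Almost surely, for all $0\le s\le t\le T$ and all $x\in\R^n$, equation \eqref{ode} has exactly one solution $r\mapsto X_{s,r}(x)$ on $[s,t]$ with initial value $x$.
\item[(ii)] The field $X$ is the unique stochastic flow of homeomorphisms for \eqref{sde}.
\item[(iii)] Almost surely, for every $R>0$ there is $C(\omega,R)<\infty$ such that, for all $s\le t$ and $|x|,|y|\le R$,
\[
|X_{s,t}(x)-X_{s,t}(y)|+|X^{-1}_{s,t}(x)-X^{-1}_{s,t}(y)|\le C(\omega,R)|x-y|^\gamma .
\]
\end{enumerate}
In particular, if $f\in L^p([0,T])$, or $f\in L^{p,r}([0,T])$ with $r<\infty$, these conclusions hold for every $\gamma\in(0,1)$ with no smallness assumption.
\end{theorem}

\begin{remark}
Parts (i) and (ii) give strong existence and unconditional pathwise uniqueness. The drifts of \cite{WHY2} and \cite{WWLD} all satisfy \eqref{H} with $f\in L^p$. For $p=2$ and $b\in L^2_tL^\infty_x$, the existence of the flow is already in \cite{LZ}. At this endpoint Theorem~\ref{main} adds path-by-path uniqueness, and it allows unbounded drifts and time integrability weaker than $L^2$.
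\end{remark}

The next theorem shows what a finer spatial modulus contributes. For a nondecreasing function $\rho:(0,1]\to(0,1]$, consider the condition
\begin{equation}\label{Hrho}
f,\ b(\cdot,0)\in L^p([0,T]),\qquad |b(t,x)-b(t,y)|\le f(t)|x-y|^\alpha\rho(|x-y|)\quad\text{for }0<|x-y|\le1,
\end{equation}
and put
\[
D(\delta)=\Big(\int_{\delta\wedge1}^1\rho(r)^{p'}\frac{dr}r\Big)^{1/p'},\qquad\delta>0.
\]

\begin{theorem}\label{modulus}
Assume \eqref{Hrho}, and let $q\ge1$ and $R>0$. For $|x|,|x'|\le R$, $s\le t$ and $s'\le t'$ with $\delta:=|x-x'|+|s-s'|^{1/p'}+|t-t'|^{1/p'}>0$,
\begin{equation}\label{mod}
\bigl(\E|X_{s,t}(x)-X_{s',t'}(x')|^q\bigr)^{1/q}\le C\delta\exp\{CD(\delta)\}.
\end{equation}
Here $C$ depends only on $n,p,q,T,R,\|f\|_{L^p}$ and $\|b(\cdot,0)\|_{L^p}$. Moreover, $X_{s,t}$ and $X_{s,t}^{-1}$ are bounded in $L^q(\Omega;W^{1,q}(B_R))$, uniformly in $s\le t$.
\end{theorem}

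For $\rho\equiv1$ the modulus in \eqref{mod} is $\delta\exp\{C(\log\frac1\delta)^{1-1/p}\}$. If $\rho^{p'}$ is a Dini function, meaning that $D(0+)<\infty$, then \eqref{mod} becomes \eqref{lip}. Since $p'\ge2>2p/(5p-2)$, this contains the whole of \cite[Theorem~1.2]{WWLD}, without slow variation. For instance, for $\rho(r)=(\log(e/r))^{-a}$ that theorem requires $a>5/2-1/p$. We obtain \eqref{lip} for $a>1-1/p$, and the flow for all $a\ge0$.

\smallskip
Both theorems are sharp.

\begin{theorem}\label{sharp}
Let $n\ge1$ and $p\in(1,2]$.
\begin{enumerate}
\item[(i)] Let $T=1$, and let $\rho:(0,1]\to(0,1]$ be nondecreasing. Suppose that, for some $C_\rho\ge1$,
\begin{equation}\label{reg}
r^{\alpha-1}\rho(r)\le C_\rho\,u^{\alpha-1}\rho(u),\qquad 0<u\le r\le1.
\end{equation}
There is $c>0$ such that, for each $\delta\in(0,1)$, some drift satisfying \eqref{Hrho} with $\|f\|_{L^p}\le1$ and $b(\cdot,0)=0$ has
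\[
\E\bigl|X_{0,1}(\tfrac\delta2e_1)-X_{0,1}(-\tfrac\delta2e_1)\bigr|\ge\delta\exp\{cD(\delta)\}.
\]
If $D(0+)=\infty$, there is a single such drift for which the left-hand side divided by $\delta$ tends to infinity as $\delta\downarrow0$.
\item[(ii)] Let $T=16$. There is a drift satisfying \eqref{H} with $f(t)=32(T-t)^{-1/p}$ for $t<T$, and there are two distinct initial points, such that the solutions starting from them at time $0$ are unique and meet at time $T$ with positive probability. Hence no stochastic flow of homeomorphisms exists.
\end{enumerate}
\end{theorem}

\begin{remark}
(i) Condition \eqref{reg} holds for every nondecreasing slowly varying $\rho$, by Potter's bounds \cite[Theorem~1.5.6]{BGT}. Within this class, \eqref{lip} therefore holds for all drifts satisfying \eqref{Hrho} if and only if $\rho^{p/(p-1)}$ is a Dini function.

\smallskip
(ii) By Theorem~\ref{sharp}(ii), the smallness of $\kappa(f)$ in Theorem~\ref{main} cannot be removed in any dimension. For $n\ge2$ even strong existence can fail. Indeed, Luo and Zhao \cite[Theorem~1.3 and its construction]{LZ} give a drift $t^{-1/2}B(x/\sqrt t)$, with $B$ smooth and compactly supported, for which there is no strong solution from the origin. That drift satisfies \eqref{H} with $f(t)=Ct^{-1/p}$.
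\end{remark}

\begin{example}
Let $n=T=1$, $1<p<2$ and $b(t,x)=g(t)\,\mathrm{sign}(x)|x|^\alpha$. For $g(t)=t^{-1/p}/\log(e^2/t)$ we have $g\in L^p\setminus L^{p,1}$, and the spatial modulus is exactly of order $r^\alpha$. Neither \cite{WHY2} nor \cite{WWLD} applies, but Theorem~\ref{main} does. It also applies to $g(t)=\varepsilon t^{-1/p}$ for small $\varepsilon>0$. For $g(t)=t^{-1/\tilde p}$ with $1<\tilde p<p$, uniqueness in law fails \cite[Section~1.3]{GG}.
\end{example}

\subsection{Main analytic ingredient}
The Zvonkin transformation of \cite{WWLD} produces \eqref{lip}, which is false for $\rho\equiv1$ by Theorem~\ref{sharp}(i). We therefore take another route. Mollifying $b(t,\cdot)$ at the time-dependent scale $\min\{1,f(t)^{-p/2}\}$ gives
\begin{equation}\label{split}
b=c^1+c^2,\qquad \|\nabla c^1(t,\cdot)\|_0+\|c^2(t,\cdot)\|_0^2\le C(1+f(t)^p).
\end{equation}
In other words, every space in \eqref{crit} is contained in the sum of the two endpoint spaces $L^1_t\mathrm{Lip}_x$ and $L^2_tL^\infty_x$.

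\smallskip
For such sums we estimate the moments of the gradient of the flow by an energy inequality. The idea of applying energy estimates to the closed parabolic system for these moments is due to \cite{BFGM}, where sums of a Lipschitz and a critical drift are already allowed; it is also used in \cite{LZ}. We use a Gaussian weight centred on a trajectory of $c^1$, similarly to the freezing along trajectories in \cite{WHY1,WWLD}. Its variance is chosen so that the estimate holds on balls of every radius. This gives the optimal modulus.

\smallskip
If $f$ is only in $L^{p,\infty}$, the right-hand side of \eqref{split} need not be integrable. For the drift mollified at scale $2^{-k}$, however, the corresponding integral grows only like $\kappa(f)k$. The gradients of the mollified flows then grow like a small power of $2^k$, and the approximation error decays faster. We compare an arbitrary solution with these flows by a telescoping sum, adapting Shaposhnikov's approach \cite{Sha} to Davie's theorem. For $p=2$ we also need an averaging estimate in the spirit of \cite{Dav,CG}.

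\smallskip
Section~\ref{sec2} contains preliminaries. The gradient and averaging estimates are stated in Section~\ref{sec3} and proved in Sections~\ref{sec4} and~\ref{sec5}. Theorems~\ref{main}, \ref{modulus} and~\ref{sharp} are proved in Sections~\ref{sec6}, \ref{sec7} and~\ref{sec8}.

\medskip\noindent
\textbf{Notations.} $B_R(z)$ is the closed ball with centre $z$ and radius $R$, and $B_R=B_R(0)$. We write $\|\cdot\|_0$ for the supremum norm and $[\,\cdot\,]_{\theta;R}$ for the $\theta$-H\"older seminorm on $B_R$. Matrices carry the Hilbert--Schmidt norm. The symbol $*$ denotes convolution in space. Constants $C$ may change from line to line.

\section{Preliminaries}\label{sec2}
We will often use the identities
\begin{equation}\label{exp}
p\alpha=2-p,\qquad (1-\alpha)p=2(p-1),\qquad (1-\alpha)p'=2 .
\end{equation}
Fix a smooth probability density $\zeta$ supported in $B_1$, and set $\zeta_\lambda=\lambda^{-n}\zeta(\cdot/\lambda)$.

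\begin{lemma}\label{moll}
Let $\lambda>0$, and let $g$ be a Borel function on $\R^n$ with $|g(x)-g(y)|\le M$ whenever $|x-y|\le\lambda$. Then
\[
\|g-g*\zeta_\lambda\|_0\le M,\qquad \|\nabla^j(g*\zeta_\lambda)\|_0\le C(n,j)M\lambda^{-j},\quad j\ge1 .
\]
\end{lemma}
\begin{proof}
The quantities $g*\zeta_\lambda(x)-g(x)$ and $\nabla^j(g*\zeta_\lambda)(x)$ are the integrals of $g(x-y)-g(x)$ against $\zeta_\lambda(y)$ and $\nabla^j\zeta_\lambda(y)$, respectively.
\end{proof}

Under \eqref{H}, take $\lambda=\min\{1,f(t)^{-p/2}\}$ and $M=f(t)\lambda^\alpha$. By \eqref{exp}, $M^2\le f(t)^p$ and $M/\lambda\le1+f(t)^p$. This proves \eqref{split}, with $c^1=b*\zeta_\lambda$ and $C=C(n)$.

\smallskip
We recall Morrey's inequality: for $m>n$ and $u\in{\mathcal C}^1(B_\delta(z))$,
\begin{equation}\label{morrey}
|u(x)-u(y)|\le C(n,m)|x-y|^{1-\frac nm}\|\nabla u\|_{L^m(B_\delta(z))},\qquad x,y\in B_\delta(z).
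\end{equation}

From now on $b$ satisfies \eqref{H} with $\kappa(f)<\infty$. In particular $f\in L^1$. For integers $k\ge0$ put
\[
b^k=b*\zeta_{2^{-k}},\qquad h=1+f+|b(\cdot,0)|\in L^1([0,T]).
\]
The drift $b^k$ satisfies \eqref{H} with the same $f$, and
\begin{equation}\label{growth}
|b(t,x)|,\ |b^k(t,x)|\le2h(t)(1+|x|),\qquad \|\nabla^jb^k(t,\cdot)\|_0\le C(n,j)2^{k(j-\alpha)}f(t),\quad j\ge1.
\end{equation}
Hence, for every Brownian path, equation \eqref{ode} with drift $b^k$ has a flow $\phi^k_{s,t}$. It is smooth in space and $\mathcal F_{s,t}$-measurable.

\smallskip
Let $\cD_k$ be the partition of $[0,T]$ into $2^k$ consecutive closed intervals on which $h$ has equal integrals. These partitions are nested. The left endpoint of an interval $I$ is denoted by $I_-$. For $R\in\mathbb N$ define the compact subset
\[
\cK_R=\Big\{\psi:\ \|\psi\|_0\le R,\ \ |\psi_t-\psi_s|\le R\int_s^th(r)dr\ \text{ for all }s\le t\Big\}
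\]
of ${\mathcal C}([0,T];\R^n)$. Elements of $\cK_R$ oscillate by at most $R\|h\|_{L^1}2^{-k}$ on each $I\in\cD_k$. From \eqref{growth} and Gronwall's inequality we obtain the following bound.

\begin{lemma}\label{apriori}
For every Brownian path and every $R>0$ there is an integer $R'\ge R$, independent of $k,s,t$, with the following property. If $Y$ is a solution on $[s,t]$ with drift $b$ or $b^k$ and $|Y_s|\le R$, then $|Y|\le R'$ on $[s,t]$, and $Y-W$, extended by constants outside $[s,t]$, belongs to $\cK_{R'}$.
\end{lemma}

The size of $f$ will enter through the numbers
\[
A_k=\int_0^T\min\bigl\{f(t)^p,\ 2^{k(1-\alpha)}f(t)\bigr\}dt .
\]
\begin{lemma}\label{Ak}
If $\kappa(f)<\kappa$, then $A_k\le C+2\kappa k$ for all $k\ge0$, with $C$ independent of $k$.
\end{lemma}
\begin{proof}
Choose $\ell_0\ge1$ such that $|\{f>\ell\}|\le\kappa\ell^{-p}$ for $\ell\ge\ell_0$. Let $N=2^{2k/p}$, so that $N^{p-1}=2^{k(1-\alpha)}$. If $N\ge\ell_0$, then
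\[
A_k=\int_0^Np\ell^{p-1}|\{f>\ell\}|d\ell+N^{p-1}\int_N^\infty|\{f>\ell\}|d\ell
\le T\ell_0^p+p\kappa\log N+\frac\kappa{p-1}.
\]
Here $p\log N\le2k$. The remaining values of $k$ are covered because $A_k$ is nondecreasing.
\end{proof}

\section{Gradient and averaging estimates}\label{sec3}
The first estimate concerns drifts that are smooth in space. Its constants do not depend on this smoothness.

\begin{theorem}\label{grad}
Let $c^1,c^2:[s,t]\times\R^n\to\R^n$ be Borel and smooth in space. Suppose that $|c^i(r,0)|$ and $\|\nabla^jc^i(r,\cdot)\|_0$, $j\ge1$, are integrable in $r$, and that
\[
\|\nabla c^1(r,\cdot)\|_0\le L(r),\qquad\|c^2(r,\cdot)\|_0\le\beta(r),\qquad L\in L^1,\quad\beta\in L^2 .
\]
Let $\phi$ be the flow of \eqref{sde} with drift $c=c^1+c^2$. For every even $m\ge2$ there is $C=C(n,m)$ such that, for all $z\in\R^n$ and $\delta>0$,
\begin{equation}\label{gradest}
\delta^{-n}\int_{B_\delta(z)}\E|\nabla\phi_{s,t}(x)|^mdx\le C\exp\Big\{C\int_s^t\Big[L(r)+\beta(r)^2+\frac{\beta(r)}{\sqrt{\delta^2+r-s}}\Big]dr\Big\}.
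\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
For every even $m>n$ there is $C_*=C_*(n,m)>0$ such that
\[
\E[\phi^k_{s,t}]_{1-\frac nm;R}^m\le C(n,m,T,R)\,e^{C_*A_k}\qquad\text{for all }k,\ R\text{ and }s\le t .
\]
\end{corollary}
\begin{proof}
At times when $f\le2^{2k/p}$, decompose $b^k$ as in \eqref{split}. At the other times take $c^1=b^k$ and $c^2=0$, and use \eqref{growth}. The resulting fields meet the assumptions of Theorem~\ref{grad}, and
\[
L+\beta^2\le C(n)\bigl(1+\min\{f^p,2^{k(1-\alpha)}f\}\bigr).
\]
Apply \eqref{gradest} with $\delta=1$, bounding the last term of the integrand by $1+\beta^2$. Then cover $B_R$ by unit balls and use \eqref{morrey}.
\end{proof}

The second estimate controls the error made by mollifying the drift. For a Borel field $g$ put
\begin{equation}\label{Xi}
\Xi_k^R(g)=\sum_{I\in\cD_k}\ \sup_{\psi,\chi}\Big|\int_I\bigl[g(r,W_r+\psi_r)-g(r,W_r+\chi_r)\bigr]dr\Big|,
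\end{equation}
where the supremum in the $I$-th term is over all $\psi,\chi\in\cK_R$ with $|\psi_{I_-}-\chi_{I_-}|\le2^{-k}$. A supremum of a jointly Borel function over a compact metric space is universally measurable. Thus $\Xi_k^R(g)$ is a random variable.

\begin{theorem}\label{avg}
Let $\nu=\alpha$ if $p<2$, and $\nu=1/5$ if $p=2$. Almost surely,
\[
\sup_{k\ge0}\,2^{\nu k}\,\Xi^R_k(b)<\infty\qquad\text{for every }R\in\mathbb N .
\]
\end{theorem}

\section{Proof of Theorem \ref{grad}}\label{sec4}
We may assume that $c^1,c^2,L,\beta$ are smooth in time. Indeed, extend them by zero and mollify them in time. The pointwise bounds are preserved, and the right-hand side of \eqref{gradest} converges. The drifts converge in $L^1([s,t];{\mathcal C}^1(B_R))$ for every $R$. Hence the flows and their gradients converge pointwise, and Fatou's lemma applies to the left-hand side.

\smallskip
Using Kronecker powers of matrices, define
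\[
v(r,x)=\E\bigl[(\nabla\phi_{r,t}(x))^{\otimes m}\bigr],\qquad r\in[s,t].
\]
By Gronwall's inequality, $v$ and its spatial derivatives are bounded. Each $\E(\partial_j\phi^i_{r,t})^m$ is an entry of $v$ and $m$ is even, so
\begin{equation}\label{entry}
\E|\nabla\phi_{s,t}(x)|^m\le C|v(s,x)| .
\end{equation}
The chain rule and the independence of increments give
\[
v(r,x)=\E\bigl[v(u,\phi_{r,u}(x))\,(\nabla\phi_{r,u}(x))^{\otimes m}\bigr],\qquad r\le u\le t.
\]
Since $\partial_u\nabla\phi_{r,u}=\nabla c(u,\phi_{r,u})\nabla\phi_{r,u}$, It\^o's formula yields the backward Kolmogorov system
\begin{equation}\label{system}
\partial_rv+\tfrac12\Delta v+c\cdot\nabla v+v\,\Gamma(\nabla c)=0,\qquad v(t,\cdot)=\mathrm{Id}^{\otimes m}.
\end{equation}
Here $\Gamma(M)=\sum_{i=1}^m\mathrm{Id}^{\otimes(i-1)}\otimes M\otimes\mathrm{Id}^{\otimes(m-i)}$ is linear in $M$.

\smallskip
Let $\dot\xi_r=c^1(r,\xi_r)$ with $\xi_s=z$. Let $\sigma_r\ge\delta^2+r-s$ be a ${\mathcal C}^1$ function with $\sigma_s=\delta^2$, to be chosen below. Set
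\[
Q=\frac{|x-\xi_r|^2}{\sigma_r},\qquad G=(2\pi\sigma_r)^{-\frac n2}e^{-Q/2},\qquad\cE(r)=\int_{\R^n}|v|^2G\,dx .
\]
Then
\begin{equation}\label{gauss}
\nabla G=-\frac{x-\xi_r}{\sigma_r}G,\qquad\Delta G=\frac{Q-n}{\sigma_r}G,\qquad\partial_rG=\frac{\dot\sigma_r}2\Delta G-\dot\xi_r\cdot\nabla G .
\end{equation}
By \eqref{system},
\[
\partial_r|v|^2=-\tfrac12\Delta|v|^2+|\nabla v|^2-c\cdot\nabla|v|^2-2\langle v,v\Gamma(\nabla c)\rangle .
\]
The Gaussian decay of $G$ justifies integration by parts, and we find
\begin{equation}\label{energy}
\dot\cE=\int|v|^2\bigl(\partial_rG-\tfrac12\Delta G+c^1\cdot\nabla G\bigr)dx+\int|\nabla v|^2G\,dx+J_1+J_2,
\end{equation}
where
\[
J_1=\int\bigl(|v|^2\mathrm{div}\,c^1-2\langle v,v\Gamma(\nabla c^1)\rangle\bigr)G\,dx,\qquad
J_2=-\int\bigl(c^2\cdot\nabla|v|^2+2\langle v,v\Gamma(\nabla c^2)\rangle\bigr)G\,dx .
\]
Clearly $|J_1|\le CL\cE$. In $J_2$ we integrate by parts to remove the derivative from $c^2$. Since $|\nabla G|=(Q/\sigma_r)^{1/2}G\le\sigma_r^{-1/2}(1+Q)G$, there is $C_1=C_1(n,m)$ such that
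\begin{align}\label{J2}
|J_2|&\le C_1\beta\int\bigl(|v||\nabla v|G+|v|^2|\nabla G|\bigr)dx\notag\\
&\le\int|\nabla v|^2G\,dx+C_1^2\beta^2\cE+\frac{C_1\beta}{\sqrt{\delta^2+r-s}}\int(1+Q)|v|^2G\,dx .
\end{align}

We now choose the variance by solving the linear equation
\[
\dot\sigma_r=1+2a(r)\sigma_r,\quad\sigma_s=\delta^2,\qquad\text{where}\quad a(r)=L(r)+\frac{C_1\beta(r)}{\sqrt{\delta^2+r-s}} .
\]
Then $\sigma_r\ge\delta^2+r-s$, as required. By \eqref{gauss},
\begin{equation}\label{super}
\partial_rG-\tfrac12\Delta G+c^1\cdot\nabla G=a(Q-n)G+\bigl(c^1(r,x)-c^1(r,\xi_r)\bigr)\cdot\nabla G\ge\bigl((a-L)Q-na\bigr)G .
\end{equation}
When \eqref{J2} and \eqref{super} are inserted in \eqref{energy}, the terms containing $Q$ cancel, and so do those containing $\nabla v$. What remains is $\dot\cE\ge-C(a+\beta^2)\cE$. As $\cE(t)=n^m$, it follows that
\[
\cE(s)\le n^m\exp\Big\{C\int_s^t(a+\beta^2)dr\Big\}.
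\]
Finally, $G(s,\cdot)\ge C^{-1}\delta^{-n}$ on $B_\delta(z)$. Hence $\delta^{-n}\int_{B_\delta(z)}|v(s,x)|dx\le C\cE(s)^{1/2}$ by the Cauchy--Schwarz inequality. Together with \eqref{entry}, this proves \eqref{gradest}. \qed

\section{Proof of Theorem \ref{avg}}\label{sec5}
\textbf{Case 1: $p\in(1,2)$.} For $\psi,\chi$ as in \eqref{Xi} we have $|\psi_r-\chi_r|\le C2^{-k}$ on $I$. Divide the segment between these two points into a bounded number of pieces of length at most $2^{-k}$, and apply \eqref{H} to each piece. This gives $\Xi^R_k(b)\le C2^{-\alpha k}\|f\|_{L^1}$ for every Brownian path.

\medskip\noindent
\textbf{Case 2: $p=2$.} We first treat bounded fields. The passage from continuous to Borel fields through open sets of small measure follows \cite{Dav,Sha}.

\begin{lemma}\label{davie}
Let $g:[0,T]\times\R^n\to\R^n$ be Borel with $|g(t,x)|\le\beta(t)$, where $\beta$ is bounded and Borel. Then
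\[
\E\,\Xi_k^R(g)\le C2^{-k/4}\|\beta\|_{L^2([0,T])},\qquad C=C(n,T,R,\|h\|_{L^1}).
\]
\end{lemma}
\begin{proof}
\emph{Step 1: $g$ is continuous in $x$.} For an interval $J$ put
\[
S_J(x)=\int_Jg(r,W_r+x)dr,\qquad H_J=[S_J]_{\frac34;R}.
\]
We claim that
\begin{equation}\label{HJ}
\E H_J\le C\|\beta\|_{L^2(J)} .
\end{equation}
By spatial mollification and Fatou's lemma, we may assume that $g$ has bounded spatial derivatives of all orders. By homogeneity, we may also assume $\|\beta\|_{L^2(J)}=1$. Apply Theorem~\ref{grad} on $J$ in dimension $2n$, with $m=4n$, $\delta=1$ and
\[
c^1=0,\qquad c^2(r,x,x')=(0,g(r,x)).
\]
The integral in the exponent is at most $1+\sqrt T$. One block of the gradient of this flow is $\nabla\tilde S_J(x)$, where $\tilde S_J(x)=\int_Jg(r,W_r-W_{J_-}+x)dr$. Covering by small balls, we obtain
\[
\sup_z\,\E\int_{B_R(z)}|\nabla\tilde S_J(x)|^{4n}dx\le C .
\]
Now $S_J=\tilde S_J(\cdot+W_{J_-})$, and $W_{J_-}$ is independent of $\tilde S_J$. So the same bound holds for $S_J$, and \eqref{HJ} follows from \eqref{morrey}.

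Let $I\in\cD_k$ and $\psi\in\cK_R$. For $j\ge k$ define
\[
\Sigma_j=\sum_{J\in\cD_j,\,J\subset I}S_J(\psi_{J_-}).
\]
Then $\Sigma_k=S_I(\psi_{I_-})$, and $\Sigma_j\to\int_Ig(r,W_r+\psi_r)dr$ by dominated convergence. Comparing each $J\in\cD_j$ with its parent in $\cD_{j-1}$ gives
\[
|\Sigma_j-\Sigma_{j-1}|\le C2^{-3j/4}\sum_{J\in\cD_j,\,J\subset I}H_J .
\]
The same holds for $\chi$, and $|S_I(\psi_{I_-})-S_I(\chi_{I_-})|\le2^{-3k/4}H_I$. Therefore
\[
\Xi^R_k(g)\le C\sum_{j\ge k}2^{-3j/4}\sum_{J\in\cD_j}H_J .
\]
By \eqref{HJ} and the Cauchy--Schwarz inequality, $\E\sum_{J\in\cD_j}H_J\le C2^{j/2}\|\beta\|_{L^2([0,T])}$. This proves the lemma for such $g$, and hence also for scalar functions continuous in $x$.

\smallskip
\emph{Step 2: small open sets.} For a relatively open set $U\subset[0,T]\times\R^n$ let
\[
O(U)=\sup_{\psi\in\cK_R}\int_0^T\mathbf 1_U(r,W_r+\psi_r)dr .
\]
Let $u$ be continuous with $0\le u\le\mathbf 1_U$, and let $j\ge0$. If $\psi\in\cK_R$ and $|y|\le2^{-j}$, then $\psi-y\in\cK_{R+1}$. Hence
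\[
\int_0^Tu(r,W_r+\psi_r)dr\le\int_0^T(u*\zeta_{2^{-j}})(r,W_r+\psi_r)dr+\Xi_j^{R+1}(u)\le C2^{jn}|U|+\Xi_j^{R+1}(u).
\]
Take the supremum over $\psi$ and then the expectation, and let $u$ increase to $\mathbf 1_U$. Step~1 and monotone convergence give $\E O(U)\le C(2^{jn}|U|+2^{-j/4})$. Since $j$ is arbitrary, $\E O(U)\to0$ as $|U|\to0$.

\smallskip
\emph{Step 3: Borel $g$.} Write $g=\beta\tilde g$ with $|\tilde g|\le1$. By the theorems of Lusin and Tietze, for each $\varepsilon>0$ there is a continuous field $\tilde g_\varepsilon$ with $|\tilde g_\varepsilon|\le1$ that equals $\tilde g$ outside a relatively open set $U_\varepsilon$ of measure less than $\varepsilon$. Then
\[
\Xi_k^R(g)\le\Xi_k^R(\beta\tilde g_\varepsilon)+2^{k+2}\|\beta\|_0\,O(U_\varepsilon).
\]
Take expectations, apply Step~1 to the first term, and let $\varepsilon\downarrow0$ using Step~2.
\end{proof}

We return to $b$. Fix $R\in\mathbb N$ and put $g(t,x)=(b(t,x)-b(t,0))\mathbf 1_{\{|x|\le2R\}}$. Then $|g|\le(1+2R)f$, and $\Xi_k^R(b)=\Xi_k^R(g)$ on the event $\{\|W\|_0\le R\}$. Since $p=2$ and $\alpha=0$,
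\[
\int_{\{f\le2^k\}}f^2dt\le A_k,\qquad\int_{\{f>2^k\}}f\,dt\le2^{-k}A_k .
\]
Apply Lemma~\ref{davie} to $g\mathbf 1_{\{f\le2^k\}}$ and bound the rest of $g$ by its supremum. By Lemma~\ref{Ak},
\[
\E\,\Xi_k^R(g)\le C\bigl(2^{-k/4}A_k^{1/2}+2^{-k}A_k\bigr)\le C(1+k)2^{-k/4}.
\]
Thus $\sum_k2^{k/5}\Xi_k^R(b)<\infty$ almost surely on $\{\|W\|_0\le R\}$. These events increase to $\Omega$, and $\Xi_k^R(b)$ is nondecreasing in $R$. The theorem follows. \qed

\section{Proof of Theorem \ref{main}}\label{sec6}
Let $\nu\in(0,1)$ be as in Theorem~\ref{avg}. Set $\eta=\nu(1-\gamma)/6$ and fix an even integer $m\ge4n/\eta$. With $C_*$ from Corollary~\ref{cor}, define $\kappa_0=1/(8C_*)$, and assume $\kappa(f)\le\kappa_0$.

\medskip\noindent
\textbf{Part I: the exceptional set.} Lemma~\ref{Ak} with $\kappa=2\kappa_0$ gives $e^{C_*A_k}\le Ce^{k/2}\le C2^k$. Let $M_k^R$ be the maximum of $[\phi^k_{u,u'}]_{1-\eta;R}$ over all pairs $u\le u'$ of endpoints of intervals of $\cD_k$. There are at most $(2^k+1)^2$ pairs, and $n/m\le\eta$. Corollary~\ref{cor} therefore gives $\E(M_k^R)^m\le C2^{3k}$. Consequently $\sum_k2^{-4k}(M_k^R)^m<\infty$ almost surely.

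Since $4/m\le\eta$, this and Theorem~\ref{avg} provide an event $\Omega_0$ of probability one on which
\begin{equation}\label{good}
M_k^R\le C(\omega,R)2^{\eta k},\qquad\Xi_k^R(b)\le C(\omega,R)2^{-\nu k}\qquad\text{for all }k\text{ and }R .
\end{equation}
Fix $\omega\in\Omega_0$. In Parts II and III the constants may depend on $\omega$ and $R$, but not on $k,s,t$ or the solutions considered.

\medskip\noindent
\textbf{Part II: uniqueness and H\"older continuity.} Let $Y$ be a solution of \eqref{ode} on $[s,t]$ with $|Y_s|\le R$. Apply Lemma~\ref{apriori} twice. We obtain an integer $R_1$ such that $Y$ and all the paths $\phi^k_{u,\cdot}(Y_u)$, $u\in[s,t]$, stay in $B_{R_1}$ and belong to $\cK_{R_1}$ after subtraction of $W$.

Suppose that $[s,t]$ contains endpoints of intervals of $\cD_k$, and list them as $u_0<\dots<u_N$. Then $N\le2^k$. For $1\le i\le N$ put
\[
\Delta_i=Y_{u_i}-\phi^k_{u_{i-1},u_i}(Y_{u_{i-1}}).
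\]
The paths $\psi=Y-W$ and $\chi=\phi^k_{u_{i-1},\cdot}(Y_{u_{i-1}})-W$ agree at time $u_{i-1}$, and
\[
\Delta_i=\int_{\R^n}\zeta_{2^{-k}}(y)\int_{u_{i-1}}^{u_i}\bigl[b(r,W_r+\psi_r)-b(r,W_r+\chi_r-y)\bigr]dr\,dy .
\]
Hence $\sum_i|\Delta_i|\le\Xi_k^{R_1+1}(b)\le C2^{-\nu k}$. By the flow property of $\phi^k$,
\[
Y_{u_N}-\phi^k_{u_0,u_N}(Y_{u_0})=\sum_{i=1}^N\Big[\phi^k_{u_i,u_N}(Y_{u_i})-\phi^k_{u_i,u_N}(Y_{u_i}-\Delta_i)\Big].
\]
Now \eqref{good} and H\"older's inequality give
\begin{equation}\label{compare}
\bigl|Y_{u_N}-\phi^k_{u_0,u_N}(Y_{u_0})\bigr|\le C2^{\eta k}N^\eta\Big(\sum_i|\Delta_i|\Big)^{1-\eta}\le C2^{(3\eta-\nu)k}\le C2^{-\nu k/2}.
\end{equation}

Let $Y'$ be a second solution on $[s,t]$ with $|Y'_s|\le R$. The noise cancels in $Y-Y'$, so this difference changes by at most $C2^{-k}$ on each of $[s,u_0]$ and $[u_N,t]$. Using \eqref{compare} for both solutions, and \eqref{good} once more, we obtain
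\[
|Y_t-Y_t'|\le C2^{\eta k}\bigl(|Y_s-Y_s'|+2^{-k}\bigr)^{1-\eta}+C2^{-\nu k/2}.
\]
Since $1-2\eta\ge\nu/2$, it follows that
\begin{equation}\label{key}
|Y_t-Y_t'|\le C2^{\eta k}|Y_s-Y_s'|^{1-\eta}+C2^{-\nu k/2}.
\end{equation}
If $[s,t]$ contains no endpoint, then $|Y_t-Y'_t|\le|Y_s-Y_s'|+C2^{-k}$, and \eqref{key} holds as well.

When $Y_s=Y_s'$, let $k\to\infty$ in \eqref{key} to get $Y_t=Y'_t$. The same applies on every $[s,r]\subset[s,t]$, which proves uniqueness. When $0<|Y_s-Y'_s|\le1$, take the least $k$ with $2^{-\nu k/2}\le|Y_s-Y'_s|$. As $\eta+2\eta/\nu\le1-\gamma$, this gives
\begin{equation}\label{holder}
|Y_t-Y'_t|\le C|Y_s-Y_s'|^\gamma .
\end{equation}
For $|Y_s-Y'_s|>1$ this inequality follows from Lemma~\ref{apriori}.

\medskip\noindent
\textbf{Part III: existence.} Fix $s$ and $x\in B_R$. The paths $\psi^k=\phi^k_{s,\cdot}(x)-W$ lie in the compact set $\cK_{R_1}$. Consider any subsequence that converges uniformly, and call its limit $\psi$. Fix $j$. For large $k$ in this subsequence, $\|\psi^k-y-\psi\|_0\le2^{-j}$ whenever $|y|\le2^{-k}$. Therefore, for every $t\in[s,T]$,
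\[
\Big|\int_s^t\bigl[b^k(r,W_r+\psi^k_r)-b(r,W_r+\psi_r)\bigr]dr\Big|\le\Xi_j^{R_1+1}(b)+C2^{-j}.
\]
The last term bounds, by \eqref{growth}, the contribution of the at most two intervals of $\cD_j$ that overlap $[s,t]$ only partly. Let $k\to\infty$ and then $j\to\infty$. By \eqref{good}, $W+\psi$ solves \eqref{ode} on $[s,T]$ with initial value $x$. This completes the proof of (i).

By uniqueness, all convergent subsequences have the same limit. Thus
\begin{equation}\label{conv}
X_{s,t}(x)=\lim_{k\to\infty}\phi^k_{s,t}(x)\qquad\text{for all }s\le t\text{ and }x\in\R^n .
\end{equation}
In particular $X_{s,t}(x)$ is $\mathcal F_{s,t}$-measurable.

\medskip\noindent
\textbf{Part IV: the flow.} The identity $X_{r,t}\circ X_{s,r}=X_{s,t}$ on $\Omega_0$ follows from uniqueness. By Lemma~\ref{apriori}, $X_{s,t}(x)$ is continuous in $t$, uniformly in $s$ and in $x\in B_R$. By \eqref{holder} it is $\gamma$-H\"older continuous in $x\in B_R$, uniformly in $s,t$. For $s\le s'\le t$, \eqref{holder} also gives
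\[
|X_{s,t}(x)-X_{s',t}(x)|=|X_{s',t}(X_{s,s'}(x))-X_{s',t}(x)|\le C|X_{s,s'}(x)-x|^\gamma .
\]
Hence $X$ is jointly continuous.

To invert the flow, set $\hat b(t,x)=-b(T-t,x)$ and $\hat W_t=W_{T-t}-W_T$. Then $\hat W$ is a Wiener process, and $\hat b$ satisfies \eqref{H} with $f(T-\cdot)$, which has the same value of $\kappa$. Everything proved so far therefore applies to $(\hat b,\hat W)$ and yields a field $\hat X$. A path $Y$ solves \eqref{ode} on $[s,t]$ if and only if $r\mapsto Y_{T-r}$ solves the equation for $(\hat b,\hat W)$ on $[T-t,T-s]$. On the intersection of the two events of probability one, every $X_{s,t}$ is thus a bijection, and
\begin{equation}\label{inverse}
X_{s,t}^{-1}=\hat X_{T-t,T-s}.
\end{equation}
This gives the joint continuity of the inverse and completes the proof of (iii).

Finally, by (i), any other stochastic flow agrees with $X$ almost surely for a countable dense set of pairs $(s,x)$. By continuity it agrees with $X$ everywhere. This proves (ii). \qed

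\section{Proof of Theorem \ref{modulus}}\label{sec7}
Since $\rho\le1$ and $\kappa(f)=0$, Theorem~\ref{main} applies. The drifts $b^k$ obey the increment bound in \eqref{Hrho} with the same $f$ and $\rho$. Fix $s\le t$ and $\delta\in(0,1]$. For $r\in[s,t]$ put
\[
\tau(r)=\sqrt{\delta^2+r-s},\qquad\lambda(r)=\min\{1,\ f(r)^{-p/2},\ \tau(r)\},
\]
and split $b^k=c^1+c^2$ with $c^1(r,\cdot)=b^k(r,\cdot)*\zeta_{\lambda(r)}$. By Lemma~\ref{moll}, we may take
\[
\beta=f\lambda^\alpha\rho(\lambda),\qquad L=Cf\lambda^{\alpha-1}\rho(\lambda)
\]
in Theorem~\ref{grad}. By \eqref{exp}, $\beta^2\le f^p$. Using $\lambda\le\tau$ and considering the three possible values of $\lambda$, we also have
\[
L+\frac\beta\tau\le Cf\lambda^{\alpha-1}\rho(\lambda)\le C\bigl(f+f^p+f\tau^{\alpha-1}\rho(\tau)\mathbf 1_{\{\tau\le1\}}\bigr).
\]
Since $(\alpha-1)p'=-2$ and $dr=2\tau\,d\tau$, H\"older's inequality gives
\[
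\int_s^tf\tau^{\alpha-1}\rho(\tau)\mathbf 1_{\{\tau\le1\}}dr\le2^{1/p'}\|f\|_{L^p}D(\delta).
\]
Fix an even $m>\max\{n,q\}$. Theorem~\ref{grad} now yields
\begin{equation}\label{local}
\delta^{-n}\int_{B_\delta(z)}\E|\nabla\phi^k_{s,t}(x)|^mdx\le Ce^{CD(\delta)},
\end{equation}
uniformly in $k,z,s,t$.

Take $\delta=1$ in \eqref{local}. With \eqref{conv}, \eqref{growth}, weak lower semicontinuity and Fatou's lemma, this gives the Sobolev bound for $X_{s,t}$. The bound for the inverse follows from \eqref{inverse}.

\smallskip
By \eqref{morrey}, \eqref{local}, \eqref{conv} and Fatou's lemma,
\[
\|X_{s,t}(x)-X_{s,t}(y)\|_{L^q(\Omega)}\le C\delta e^{CD(\delta)}\qquad\text{if }|x-y|\le\delta.
\]
Subdividing a longer segment into pieces of length at most $\delta$, we obtain
\begin{equation}\label{space}
\|X_{s,t}(x)-X_{s,t}(y)\|_{L^q(\Omega)}\le C(\delta+|x-y|)e^{CD(\delta)},\qquad x,y\in\R^n .
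\end{equation}
This extends to $\delta>1$, because $D$ vanishes on $[1,\infty)$.

Next, $h\in L^p$ and $1/p'\le1/2$. Thus \eqref{growth} and the inequalities of Gronwall and H\"older give
\begin{equation}\label{time}
\|X_{s,t}(x)-X_{s,t'}(x)\|_{L^q(\Omega)}\le C|t-t'|^{1/p'},\qquad|x|\le R,\quad t,t'\in[s,T].
\end{equation}
To prove \eqref{mod} we may assume $s\le s'$. Then
\[
X_{s,t}(x)-X_{s',t'}(x')=\bigl[X_{s,t}(x)-X_{s,t'}(x)\bigr]+\bigl[X_{s',t'}(X_{s,s'}(x))-X_{s',t'}(x')\bigr].
\]
The first bracket is bounded by \eqref{time}. The field $X_{s',t'}$ is independent of $X_{s,s'}(x)$. Conditioning on the latter and applying \eqref{space} and \eqref{time}, we bound the $L^q(\Omega)$ norm of the second bracket by
\[
C\bigl(\delta+\|X_{s,s'}(x)-x'\|_{L^q(\Omega)}\bigr)e^{CD(\delta)}\le C\bigl(\delta+|x-x'|+|s-s'|^{1/p'}\bigr)e^{CD(\delta)}.
\]
With $\delta$ as in the statement, this is \eqref{mod}. \qed

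\section{Proof of Theorem \ref{sharp}}\label{sec8}
It suffices to treat $n=1$. In higher dimensions we use the drift $b(t,x_1)e_1$.

\medskip\noindent
\textbf{(i)} Let $\mu(r)=r^\alpha\rho(r)$, $\Pi(x)=\max\{-1,\min\{x,1\}\}$ and $\varepsilon=1/(4C_\rho)$. For $f\ge0$ with $\|f\|_{L^p}\le1$, define
\[
b(t,x)=\varepsilon f(t)\mu(\sqrt t)\,\Pi(x/\sqrt t),\quad t\in(0,1],\qquad b(0,\cdot)=0 .
\]
Then $|b(t,x)-b(t,y)|\le\varepsilon f(t)\mu(\sqrt t)\min\{2,|x-y|/\sqrt t\}$. This implies \eqref{Hrho}: use the monotonicity of $\mu$ if $|x-y|\ge\sqrt t$, and \eqref{reg} otherwise. Moreover,
\[
\int_0^t\|b(r,\cdot)\|_0dr\le\varepsilon t^{\alpha/2}t^{1/p'}\le\tfrac14\sqrt t .
\]
Let $Z_t=X_{0,t}(\delta/2)-X_{0,t}(-\delta/2)$. It is positive by Theorem~\ref{main}, and $\dot Z_t\ge0$ because $b(t,\cdot)$ is nondecreasing. If $t\ge\delta^2$ and $|W_t|\le\sqrt t/4$, both solutions lie in $[-\sqrt t,\sqrt t]$ at time $t$. At almost every such time,
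\[
\dot Z_t/Z_t=\varepsilon f(t)\mu(\sqrt t)/\sqrt t=\varepsilon f(t)\,t^{-1/p'}\rho(\sqrt t).
\]
With $c=\varepsilon\,\PP(|W_1|\le1/4)$, Jensen's inequality gives
\begin{equation}\label{lower}
\E Z_1\ge\exp\{\E\log Z_1\}\ge\delta\exp\Big\{c\int_{\delta^2}^1f(t)\,t^{-1/p'}\rho(\sqrt t)dt\Big\}.
\end{equation}
The norm of $t^{-1/p'}\rho(\sqrt t)$ in $L^{p'}([\delta^2,1])$ is $2^{1/p'}D(\delta)$. Choosing $f$ to be extremal in H\"older's inequality proves the first assertion.

If $D(0+)=\infty$, then $t^{-1/p'}\rho(\sqrt t)\notin L^{p'}([0,1])$. By the converse of H\"older's inequality, there is a single $f\ge0$ with $\|f\|_{L^p}\le1$ for which the integral in \eqref{lower} diverges as $\delta\downarrow0$. This proves the second assertion.

\medskip\noindent
\textbf{(ii)} Let $t_k=16(1-4^{-k})$, so that $t_{k+1}-t_k=12\cdot4^{-k}$. Define
\[
b(t,x)=-2^k\sin(2^kx)\quad\text{for }t\in[t_k,t_{k+1}),\qquad b(16,\cdot)=0 .
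\]
On $[t_k,t_{k+1})$ we have $4^k\le16/(16-t)$, and hence
\[
|b(t,x)-b(t,y)|\le2\cdot2^{k(1+\alpha)}|x-y|^\alpha\le32(16-t)^{-1/p}|x-y|^\alpha .
\]
The drift is Lipschitz on each $[0,t_k]$, and $\|b(t,\cdot)\|_0$ is integrable. Thus solutions from time $0$ exist, are unique and strictly ordered on $[0,16)$, and extend continuously to time $16$.

Fix $x>y$ with $x-y<e^{-12}$, and put $z_k=2^k(X_{0,t_k}(x)-X_{0,t_k}(y))>0$. For a given $k$ and $u\in[0,12]$, set
\[
U_u=2^kX_{0,t_k+4^{-k}u}(y),\qquad U_u+Z_u=2^kX_{0,t_k+4^{-k}u}(x).
\]
Then $Z_0=z_k$ and $z_{k+1}=2Z_{12}$. Conditionally on $\mathcal F_{0,t_k}$, the process $U$ is a diffusion with generator $\mathcal L=\frac12\partial_w^2-\sin w\,\partial_w$. The function $V(w)=\cos2w-8\cos w$ takes values in $[-7,9]$, and
\[
\mathcal LV=-2+4\sin^2w\,(1+\cos w)+4\cos w-8\sin^2w\le4\cos w-2 .
\]
It\^o's formula therefore gives
\begin{equation}\label{cos}
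\E\Big[\int_0^{12}\cos U_u\,du\,\Big|\,\mathcal F_{0,t_k}\Big]\ge\frac{24-16}4=2 .
\end{equation}
On the other hand, $\dot Z_u=\sin U_u-\sin(U_u+Z_u)$. Hence
\[
|\dot Z_u/Z_u|\le1,\qquad \dot Z_u/Z_u\le-\cos U_u+Z_u\le-\cos U_u+z_ke^u .
\]
It follows that $\Lambda_k=\log(z_{k+1}/z_k)$ satisfies $|\Lambda_k|\le13$. By \eqref{cos}, on the event $\{z_k\le e^{-12}\}$,
\[
\E[\Lambda_k\,|\,\mathcal F_{0,t_k}]\le\log2-2+1<-0.3 .
\]
Take $\theta=10^{-3}$. Since $e^w\le1+w+w^2$ for $|w|\le1$, on the same event
\[
\E[e^{\theta\Lambda_k}\,|\,\mathcal F_{0,t_k}]\le1-0.3\,\theta+169\,\theta^2\le1 .
\]
Let $N=\inf\{k:z_k>e^{-12}\}$. Then $(z_{k\wedge N})^\theta$ is a nonnegative supermartingale, and so
\[
\PP(N<\infty)\le\bigl(e^{12}(x-y)\bigr)^\theta<1 .
\]
On $\{N=\infty\}$ we have $X_{0,t_k}(x)-X_{0,t_k}(y)\le2^{-k}$ for all $k$. Therefore $X_{0,16}(x)=X_{0,16}(y)$ with positive probability. \qed

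\section{Conclusions}
For drifts with the critical H\"older exponent $2/p-1$, $p\in(1,2]$, time integrability in $L^p$ is enough for path-by-path uniqueness and for a stochastic flow of homeomorphisms. The same is true in every $L^{p,r}$ with $r<\infty$. The threshold lies inside $L^{p,\infty}$, where the conclusion holds for small drifts and fails for some large ones. A Dini factor is not needed for the existence of the flow. It governs the modulus of continuity in $L^q(\Omega)$, and the sharp condition for Lipschitz dependence is $\int_0^1\rho(r)^{p/(p-1)}r^{-1}dr<\infty$.

\smallskip
We have not determined the best constant $\kappa_0$. Our argument is also confined to additive noise, so we do not address the extension to variable or degenerate diffusion coefficients proposed in \cite{WWLD}.

\end{document}
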